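# A trace-one proof of the classification of coincidence site modules in 3-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baake, Pleasants and Rehmann proved that, for a maximal quaternion order $\mathcal O$ of class number one, the coincidence site modules of $\operatorname{Im}\mathcal O$ correspond bijectively to the reduced right ideals $q\mathcal O$, and have index $\mathrm N(|q|^2)$. We give a proof of about one page. Cyclicity of the trace shows that every reduced right ideal contains an element of trace one, and the theorem then follows from a few identities. The proof needs no localisation, prime factorisation or induction. It also extends to arbitrary class number.

## 1. The theorem

Let $K\subset\mathbb R$ be a number field with ring of integers $\mathfrak o$, and put $\mathrm N=|\mathrm N_{K/\mathbb Q}|$. Let $\mathbb H=K+K\mathrm i+K\mathrm j+K\mathrm k$ be Hamilton's quaternion division algebra over $K$. Write
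$$\operatorname{tr}x=x+\bar x,\qquad |x|^2=x\bar x,\qquad \operatorname{Im}x=\tfrac12(x-\bar x),$$
and identify $\operatorname{Im}\mathbb H$ with $K^3\subset\mathbb R^3$. The map $\operatorname{Im}$ has kernel $K$ and commutes with inner automorphisms. We have $\operatorname{tr}(xy)=\operatorname{tr}(yx)$.

An *order* is a subring $L\ni1$ that is a finitely generated $\mathfrak o$-module and spans $\mathbb H$ over $K$. Its elements are integral over $\mathfrak o$, and $\bar x=\operatorname{tr}x-x$. Hence
$$\operatorname{tr}L\subseteq\mathfrak o,\qquad L\cap K=\mathfrak o,\qquad \bar L=L. \tag{1}$$

Fix a maximal order $\mathcal O$. A *right ideal* is a nonzero finitely generated $\mathfrak o$-module $A\subset\mathbb H$ with $A\mathcal O=A$. *Class number one* means that every right ideal has the form $c\mathcal O$ with $c\in\mathbb H^\times$. Products such as $AB$ and $\mathcal Oq\mathcal O$ always consist of finite sums of products.

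As in [BPR], a nonzero $q\in\mathcal O$ is *reduced* if, whenever $q=adb$ with $a,b,d\in\mathcal O$ and $d\mathcal O=\mathcal Od$, the element $d$ is a unit of $\mathcal O$.

Put $\Gamma=\operatorname{Im}\mathcal O$. A *coincidence site module* (CSM) of $\Gamma$ is an intersection $\Gamma\cap R\Gamma$, with $R\in\mathrm O(3,\mathbb R)$, that has finite index in both $\Gamma$ and $R\Gamma$.

**Theorem 1** (Baake–Pleasants–Rehmann). *Suppose that $\mathbb H$ has class number one. Then $q\mathcal O\mapsto\operatorname{Im}(q\mathcal O)$ is a bijection from the right ideals generated by reduced elements onto the CSMs of $\Gamma$. Moreover, for reduced $q$ and $r$:*

- **(a)** $\Gamma\cap q\Gamma q^{-1}=\operatorname{Im}(q\mathcal O)$;
- **(b)** $\operatorname{Im}(q\mathcal O)\subseteq\operatorname{Im}(r\mathcal O)$ *if and only if* $q\mathcal O\subseteq r\mathcal O$;
- **(c)** $[\Gamma:\operatorname{Im}(q\mathcal O)]=\mathrm N(|q|^2)=[\mathcal O:q\mathcal O]^{1/2}$.

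This is the main theorem of [BPR] (Theorem 1 there), together with the refinements (a) and (b) proved in that paper. Their additional hypothesis that $K$ has class number one is not used below.

## 2. Previous proofs and what is new

For the cubic lattices, the index formula and the enumeration go back to Grimmer and others; see [B] and its references. I know of three routes to the correspondence with ideals.

1. **The original proof** [BPR] obtains (a) by induction on the norm, splitting off quaternion factors of prime norm (Fact 9 and Lemma 6 there). It needs an argument at the primes above $2$ (Lemma 4), and greatest common divisors and left denominators (Lemma 5). It also needs a uniqueness theorem for Eichler orders, which is deduced from their local theory (Lemma 8).

2. **For $K=\mathbb Q$**, Baake and Zeiner [BZ, §9] give a shorter argument. They compute the denominator of the Cayley matrix. They then use divisibility relations between denominators and coincidence indices, and the equality of the indices for the three cubic lattices. They obtain (a) by comparing indices.

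3. **Standard local theory** [Vi, Ch. II] also yields the result. One classifies the maximal orders over each completion, treats split and ramified primes separately, computes with elementary divisors, and returns to $\mathcal O$ by the local–global principle for lattices.

The contribution here is a proof of the full theorem that needs none of these tools. It rests on three observations.

- "Reduced" means $\mathcal Oq\mathcal O=\mathcal O$. By cyclicity of the trace, $q\mathcal O$ then contains an element $e$ with $e+\bar e=1$.
- The identity $x=\operatorname{tr}(\bar ex)+ex-\bar xe$ proves (a). It replaces the induction and the local theory.
- The equation $\mathcal Or\mathcal O=\mathcal O$ proves (b) in one line, with no index calculation.

Some ingredients have precedents. Baake, Grimm, Heuer and Zeiner [BGHZ] used a trace-one relation for icosians to describe the coincidence lattices of the four-dimensional lattice $A_4$. Such elements are also familiar from the additive form of Hilbert's Theorem 90. The equality $\operatorname{tr}\mathcal O=\mathfrak o$ is [BPR, Fact 6], and the count in (c) condenses [BPR, Lemmas 1–3]. Both are proved afresh here.

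Besides (1) and the determinant formula for an index, the proof of Theorem 1 quotes only the Cartan–Dieudonné theorem: every element of $\mathrm O(3,K)$ is a product of reflections. It is used for the usual parametrisation of rotations, as in [BPR].

Sections 4 and 5 derive the Dirichlet series and remove the class number hypothesis. They are not needed for Theorem 1.

## 3. Proof of Theorem 1

**Lemma.** *Suppose that $\mathbb H$ has class number one.*

- (i) *Every $q\in\mathbb H^\times$ factors as $q=rd$, with $\mathcal Or\mathcal O=\mathcal O$ and $d\mathcal O=\mathcal Od=\mathcal Oq\mathcal O$.*
- (ii) *A nonzero $q\in\mathcal O$ is reduced if and only if $\mathcal Oq\mathcal O=\mathcal O$.*
- (iii) *If $q$ is reduced, then $q\mathcal O$ contains an element of trace $1$.*

*Proof.* (i) Write $\mathcal Oq\mathcal O=d\mathcal O$. Then $\mathcal Od\subseteq d\mathcal O$, that is, $\mathcal O\subseteq d\mathcal Od^{-1}$. Equality holds because $\mathcal O$ is maximal. For $r=qd^{-1}$ we get $\mathcal Or\mathcal O=\mathcal Oq\mathcal Od^{-1}=\mathcal O$. In particular $r\in\mathcal O$.

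(ii) If $q$ is reduced, the factors $r,d$ in (i) lie in $\mathcal O$. So $d$ is a unit and $\mathcal Oq\mathcal O=\mathcal O$. Conversely, suppose that $\mathcal Oq\mathcal O=\mathcal O$ and $q=adb$, with $a,b,d\in\mathcal O$ and $d\mathcal O=\mathcal Od$. Then $\mathcal O=\mathcal Oq\mathcal O\subseteq d\mathcal O$, so $d$ is a unit.

(iii) The quaternion $\omega=\frac12(1+\mathrm i+\mathrm j+\mathrm k)$ has trace $1$ and satisfies $\omega^2=\omega-1$. Write the right ideal $\mathcal O+\omega\mathcal O$ as $c\mathcal O$. It is stable under left multiplication by $\omega$, so $c^{-1}\omega c\in\mathcal O$. By (ii) we can write $c^{-1}\omega c=\sum_t a_tqb_t$ with $a_t,b_t\in\mathcal O$. Then $e=q\sum_t b_ta_t$ lies in $q\mathcal O$, and $\operatorname{tr}e=\operatorname{tr}(c^{-1}\omega c)=1$. ∎

Now let $q$ be reduced. Put $I=q\mathcal O$ and $\mathcal O'=q\mathcal Oq^{-1}$, so that $\operatorname{Im}\mathcal O'=q\Gamma q^{-1}$. We have
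$$I\subseteq\mathcal O\cap\mathcal O',\qquad \mathcal O'I=I=I\mathcal O, \tag{2}$$
where $I\subseteq\mathcal O'$ because $I=q(\mathcal Oq)q^{-1}$. Choose $e\in I$ with $e+\bar e=1$.

**Proof of (a).** By (2), $\operatorname{Im}I\subseteq\operatorname{Im}\mathcal O\cap\operatorname{Im}\mathcal O'$. Conversely, let $v=\operatorname{Im}x=\operatorname{Im}y$ with $x\in\mathcal O$ and $y\in\mathcal O'$. Since $x-y$ is a scalar, (1) and (2) give
$$x-y=\operatorname{tr}\bigl(e(x-y)\bigr)=\operatorname{tr}(ex)-\operatorname{tr}(ey)\in\mathfrak o .$$
Thus $x$, and hence $\bar x$, lies in $\mathcal O\cap\mathcal O'$. Now
$$x=\bar ex+ex=\operatorname{tr}(\bar ex)+(ex-\bar xe).$$
The first term on the right is a scalar, and $ex-\bar xe\in I$ by (2). Therefore $v\in\operatorname{Im}I$.

**Proof of (b).** Put $J=r\mathcal O$ and suppose that $\operatorname{Im}I\subseteq\operatorname{Im}J$. Each element of $I$ then differs from an element of $J$ by an element of $\mathcal O\cap K=\mathfrak o$. Since $\mathcal OJ=\mathcal O$ by part (ii) of the Lemma,
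$$I=I\mathcal O=I\mathcal OJ=IJ\subseteq(\mathfrak o+J)J\subseteq J .$$
The converse is trivial.

**Proof of (c).** Put $n=|q|^2=q\bar q\in I$, and write $e=qb$ with $b\in\mathcal O$. If $\alpha=qa\in I\cap K$ with $a\in\mathcal O$, then
$$\alpha=\operatorname{tr}(\bar\alpha e)=\operatorname{tr}(\bar a\bar qqb)=n\operatorname{tr}(\bar ab)\in n\mathfrak o .$$
Hence $I\cap K=n\mathfrak o$, and $[\mathfrak o+I:I]=[\mathfrak o:n\mathfrak o]=\mathrm N(n)$.

Left multiplication by $q$ multiplies the quadratic form $|x|^2$ on $K^4$ by $n$, so its determinant over $K$ is $\pm n^2$. The index $[\mathcal O:I]$ is the absolute value of its determinant over $\mathbb Q$, which is $\mathrm N(n)^2$. Since $\operatorname{Im}\colon\mathcal O\to\Gamma$ is onto with kernel $\mathfrak o$,
$$[\Gamma:\operatorname{Im}I]=[\mathcal O:\mathfrak o+I]=\frac{[\mathcal O:I]}{[\mathfrak o+I:I]}=\mathrm N(n).$$

**The bijection.** The group $\Gamma$ is finitely generated, and its $\mathbb Q$-span is $K^3$. So $\Gamma\cap R\Gamma$ is a CSM exactly when $RK^3=K^3$, that is, when $R\in\mathrm O(3,K)$. The reflection along a nonzero $u\in K^3$ is $v\mapsto-uvu^{-1}$. By Cartan–Dieudonné, $\mathrm O(3,K)$ therefore consists of the maps $v\mapsto\pm qvq^{-1}$. As $\Gamma=-\Gamma$,
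$$\text{the CSMs are exactly the modules }\ \Gamma\cap q\Gamma q^{-1}\quad(q\in\mathbb H^\times). \tag{3}$$
Given $q\in\mathbb H^\times$, factor $q=rd$ as in the Lemma. Then $r$ is reduced and $d\Gamma d^{-1}=\Gamma$, so $q\Gamma q^{-1}=r\Gamma r^{-1}$. Thus reduced elements suffice in (3).

By (a), the image of the map in the theorem is exactly the set of CSMs. By (b), the map is injective. This proves Theorem 1. ∎

## 4. The Dirichlet series

For completeness we deduce [BPR, Theorem 2], in the same way and from the same classical input as there.

Let $\zeta_{\mathcal O}(s)=\sum_A[\mathcal O:A]^{-s}$, summed over the right ideals $A\subseteq\mathcal O$. Let $\zeta_{\mathcal O.\mathcal O}(s)$ be the corresponding sum over the two-sided ideals. Let $S$ be the finite set of prime ideals of $\mathfrak o$ that ramify in $\mathbb H$. The classical formulas ([Vi, Ch. III], [Vo, Chs. 18, 23 and 26]) are, for $\operatorname{Re}s>1$,
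$$\zeta_{\mathcal O}(s)=\zeta_K(2s)\,\zeta_K(2s-1)\prod_{\mathfrak p\in S}\bigl(1-\mathrm N(\mathfrak p)^{1-2s}\bigr),$$
$$\zeta_{\mathcal O.\mathcal O}(s)=\zeta_K(4s)\prod_{\mathfrak p\in S}\bigl(1+\mathrm N(\mathfrak p)^{-2s}\bigr).$$

**Corollary.** *Under the hypothesis of Theorem 1, let $f(m)$ be the number of CSMs of index $m$. For $\operatorname{Re}s>2$,*
$$\sum_{m\ge1}\frac{f(m)}{m^s}=\frac{\zeta_{\mathcal O}(s/2)}{\zeta_{\mathcal O.\mathcal O}(s/2)}=\frac{\zeta_K(s)\,\zeta_K(s-1)}{\zeta_K(2s)}\prod_{\mathfrak p\in S}\frac{1-\mathrm N(\mathfrak p)^{1-s}}{1+\mathrm N(\mathfrak p)^{-s}} .$$
*In particular, $f$ is multiplicative.*

*Proof.* By the Lemma, each right ideal $A\subseteq\mathcal O$ is a product $(r\mathcal O)(d\mathcal O)=rd\mathcal O$, with $r$ reduced and $d\mathcal O\subseteq\mathcal O$ two-sided. In any such product, $d\mathcal O=\mathcal Od$ by maximality, as in the Lemma. The two ideals are therefore determined by $A$, through $d\mathcal O=\mathcal OA$ and $r\mathcal O=Ad^{-1}$.

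Also $[\mathcal O:A]=[\mathcal O:r\mathcal O]\,[\mathcal O:d\mathcal O]$. Theorem 1 now gives
$$\zeta_{\mathcal O}(s/2)=\zeta_{\mathcal O.\mathcal O}(s/2)\sum_{m\ge 1}f(m)m^{-s}.$$
Multiplicativity follows from the Euler product. ∎

## 5. Arbitrary class number

Generalisations beyond class number one were announced in [BPR]. The argument above gives one with little extra work.

For a right ideal $A$, let $\mathcal O_A=\{x\in\mathbb H: xA\subseteq A\}$ be its left order. Let $\mathfrak n(A)$ be the fractional $\mathfrak o$-ideal generated by the $|a|^2$ with $a\in A$, and put $A^{-1}=\mathfrak n(A)^{-1}\bar A$. In place of principality we use the following standard facts about right ideals of a maximal order [Vo, Ch. 16]:
$$A^{-1}A=\mathcal O,\qquad AA^{-1}=\mathcal O_A,\qquad [\mathcal O:A]=\mathrm N(\mathfrak n(A))^2\ \text{ if }A\subseteq\mathcal O. \tag{4}$$

**Theorem 2.** *Let $\mathcal O$ be any maximal order of $\mathbb H$, with no assumption on class numbers. Consider the right ideals $I$ such that $\mathcal OI=\mathcal O$ and $\mathcal O_I$ is conjugate to $\mathcal O$ under $\mathbb H^\times$. Then $I\mapsto\operatorname{Im}I$ is a bijection from these ideals onto the CSMs of $\Gamma$, and*
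$$[\Gamma:\operatorname{Im}I]=\mathrm N(\mathfrak n(I))=[\mathcal O:I]^{1/2}.$$

*Proof.* For $A=\mathcal O+\omega\mathcal O$ we have $\omega\in\mathcal O_A$. By (4),
$$1\in\operatorname{tr}(AA^{-1})=\operatorname{tr}(A^{-1}A)=\operatorname{tr}\mathcal O.$$
Let $I$ be an ideal as in the theorem. Then $\operatorname{tr}I=\operatorname{tr}(I\mathcal O)=\operatorname{tr}(\mathcal OI)=\operatorname{tr}\mathcal O$, so $I$ contains an element $e$ of trace $1$.

Since $I\subseteq\mathcal O$, we have $II\subseteq I$, and so (2) holds with $\mathcal O'=\mathcal O_I$. The proof of (a) gives
$$\operatorname{Im}I=\Gamma\cap\operatorname{Im}\mathcal O_I. \tag{5}$$
This is a CSM by (3), whose proof did not use the class number. The proof of (b) gives injectivity without change.

For surjectivity, let $q\in\mathbb H^\times$ and $T=\mathcal Oq\mathcal O$. Both $T$ and $T^{-1}$ are two-sided ideals, and $\mathcal O_T=\mathcal O$ by maximality. The right ideal $I=qT^{-1}$ satisfies $\mathcal OI=TT^{-1}=\mathcal O$. Its left order contains the maximal order $q\mathcal Oq^{-1}$, and hence equals it. By (5), $\operatorname{Im}I=\Gamma\cap q\Gamma q^{-1}$.

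Finally, $\mathfrak n(I)\subseteq I$, because $a\bar a\in I$ for every $a\in I$. If $\alpha\in I\cap K$, then (4) gives
$$\alpha=\operatorname{tr}(\bar\alpha e)\in\operatorname{tr}(\bar II)\subseteq\mathfrak n(I).$$
So $I\cap K=\mathfrak n(I)$, and the index formula follows from (4) as in the proof of (c). ∎
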